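\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}{Problem}[section]
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\en}{\mathrm{en}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\sL}{\mathsf L}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\bb}{\mathbf b}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[Contact discontinuities with arbitrary swirl]{Contact discontinuities for 3-D axisymmetric flows with arbitrary swirl}
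\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct axisymmetric solutions of the steady Euler system in an infinitely long perturbed nozzle, in which a contact discontinuity separates a swirling layer from gas at rest. Bae and Yoon obtained such flows when the background swirl $\beta_0$ lies below an unspecified bound. We prove existence for every $\beta_0\in\R$, assuming only that the axial velocity is subsonic. We also determine the sharp threshold $\beta_*$ for their stability and far-field conclusions. For $|\beta_0|<\beta_*$ the solution is locally unique and converges exponentially to a columnar flow. For $|\beta_0|>\beta_*$, outside a discrete set, uniqueness fails, and there are arbitrarily small perturbations for which the contact discontinuity of every nearby solution oscillates forever. For $|\beta_0|=\beta_*$, a perturbation of size $\sigma$ admits a solution within $O(\sigma^{2/3})$ of the background, and this exponent is optimal.
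\end{abstract}
\maketitle

\section{Introduction}

The density $\rho$, velocity $\mathbf u$ and pressure $p$ of an ideal polytropic gas in steady inviscid motion satisfy
\begin{equation}\label{Euler}
\operatorname{div}(\rho\mathbf u)=0,\qquad
\operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=\mathbf 0,\qquad
\operatorname{div}(\rho\mathbf uB)=0 .
\end{equation}
For an adiabatic exponent $\gamma>1$, the Bernoulli function, the entropy and the sound speed are
\[
B=\frac12|\mathbf u|^2+\frac{\gamma p}{(\gamma-1)\rho},\qquad S=\frac p{\rho^\gamma},\qquad c=\sqrt{\frac{\gamma p}\rho}.
\]
We are interested in solutions that jump across a surface through which no gas passes.

\begin{definition}\label{def-cd}
Let a $C^1$ surface $\Gamma$ split a domain into two parts. Suppose that on each part $(\rho,\mathbf u,p)$ solves \eqref{Euler} classically, has $\rho>0$, and is continuous up to $\Gamma$. We call $\Gamma$ a \emph{contact discontinuity} if the two traces of $p$ agree, while the two traces of $\mathbf u$ are distinct and tangent to $\Gamma$.
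\end{definition}

Such a flow satisfies the Rankine--Hugoniot conditions, so it is a weak solution of \eqref{Euler}.

In two dimensions, subsonic contact discontinuities in infinite nozzles were constructed near piecewise constant states in \cite{Bae,BP2}, and for large data in \cite{CHWX,CDY}. Axisymmetric flows in an infinitely long cylinder were treated by Bae and Park \cite{BP3}, and by Park \cite{Park} when the flows on both sides are unknown. The background has no swirl in these two works. Weng and Zhang \cite{WZ} solved an axisymmetric problem in a finite cylinder by means of Lagrangian coordinates.

The work closest to ours is that of Bae and Yoon \cite{BY}. In their background state, a layer with velocity $u_0\mathbf e_{x_1}+\beta_0\mathbf e_\theta$ surrounds gas at rest. The wall and the entrance data are perturbed by an amount $\sigma$. Under a pseudo-subsonic condition, \cite[Theorem 2.1]{BY} gives constants $\bar\beta\ge\bar\beta_2>0$ with the following properties for small $\sigma$. If $|\beta_0|\le\bar\beta$, there is a solution within $C\sigma$ of the background. If $|\beta_0|\le\bar\beta_2$, its radial velocity and the slope of its contact discontinuity tend to zero downstream. The bounds on $\beta_0$ arise because the swirl terms are absorbed as errors in an iteration.

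We remove the restriction on $\beta_0$ from the existence theorem. We also show that the two conclusions of \cite{BY} hold together exactly when $|\beta_0|<\beta_*$, where $\beta_*>\frac23u_0$ is determined by a scalar Riccati equation. In that range we add uniqueness and an exponential rate of convergence. Beyond it, except at a discrete set of swirls, we parametrize all small solutions and bound the amplitude of their downstream waves from below.

Several of the underlying ideas are classical. Critical swirl, the standing waves beyond it, and the role of the flow force go back to Benjamin \cite{Ben}, and for water waves to Benjamin and Lighthill \cite{BL}. Critical swirl for compressible pipe flow without a free boundary was studied in \cite{RL,LRW}. The position of the streamlines is a standard unknown; see for instance \cite{CDY}. Cutting off finitely many modes and iterating in an exponentially weighted norm is the device behind center manifold reductions for elliptic equations \cite{Kir,M86,M91}. One step of our proof uses the shooting principle of Wa\.zewski \cite{Waz}.

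Two features are particular to the present problem. First, the mass flux through the entrance is an unknown function. At a critical swirl it supplies a free parameter, which we use to confine the resonant mode. Second, this confinement requires the resonance to be degenerate of at most finite order. We prove this for every critical swirl by continuing columnar flows analytically through flow reversal.

Section~\ref{sec-main} contains the problem and the main result, Theorem~\ref{main}. In Section~\ref{sec-ref} we pass to a fixed strip and restate the existence result as Theorem~\ref{thm-L}. Section~\ref{sec-cut} solves a problem in which the non-decaying modes are cut off. In Section~\ref{sec-inf} we remove the cut-off and analyze the far field.

\section{Main theorems}\label{sec-main}

We use cylindrical coordinates $(x_1,r,\theta)$ and write $\mathbf u=u_{x_1}\mathbf e_{x_1}+u_r\mathbf e_r+u_\theta\mathbf e_\theta$. A flow is axisymmetric if $\rho$, $p$ and these three components do not depend on $\theta$. Put $I=[\frac12,1]$.

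Fix $\rho_0^\pm,p_0^-,u_0>0$ and $\beta_0\in\R$. The background state of \cite{BY} equals $(\rho_0^-,\mathbf 0,p_0^-)$ for $r<\frac12$, and for $r>\frac12$ it equals
\[
\mathbf U_0^+=(\rho_0^+,\,u_0\mathbf e_{x_1}+\beta_0\mathbf e_\theta,\,p_0^+(r)),\qquad p_0^+(r)=p_0^-+\rho_0^+\beta_0^2\ln(2r).
\]
Let $S_0^+(r)$, $B_0^+(r)$ and $c_0(r)$ be the entropy, Bernoulli function and sound speed of $\mathbf U_0^+$. Our only assumption on the background is
\begin{equation}\label{subsonic}
M_0:=u_0/c_0(\hf)<1 .
\end{equation}
It does not involve $\beta_0$.

\begin{problem}\label{prob}
Fix $\alpha\in(0,1)$ and $L_0>0$. Let $R\in C^{2,\alpha}([0,\infty))$ and $S_\en,\beta_\en,u_r^\en\in C^{1,\alpha}(I)$ satisfy
\begin{equation}\label{data}
\begin{gathered}
R(0)=1,\quad R'(0)=0,\quad R\equiv R_\infty\ \text{ on }[L_0,\infty),\\
u_r^\en(\hf)=(u_r^\en)'(\hf)=u_r^\en(1)=0,
\end{gathered}
\end{equation}
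and set
\[
\sigma:=\|R-1\|_{2,\alpha}+\|S_\en-S_0^+\|_{1,\alpha}+\|\beta_\en-\beta_0\|_{1,\alpha}+\|u_r^\en\|_{1,\alpha}.
\]
Find $g_D$ with $g_D(0)=\frac12$ and $0<g_D<R$, and an axisymmetric $C^1$ solution $\mathbf U=(\rho,\mathbf u,p)$ of \eqref{Euler} in $\mathcal N_{g_D}^+:=\{x_1>0,\ g_D(x_1)<r<R(x_1)\}$, such that:
\begin{itemize}
\item[(a)] $\rho>0$ and $u_{x_1}^2+u_r^2<c^2$;
\item[(b)] $(B,S,u_\theta,u_r)=(B_0^+,S_\en,\beta_\en,u_r^\en)$ on $x_1=0$;
\item[(c)] $\mathbf u$ is tangent to the surfaces $r=R(x_1)$ and $r=g_D(x_1)$;
\item[(d)] $p=p_0^-$ on $r=g_D(x_1)$.
\end{itemize}
\end{problem}

We measure a solution by
\[
\fd:=\|g_D-\hf\|_{2,\alpha,\R^+}+\|\mathbf U-\mathbf U_0^+\|_{1,\alpha,\mathcal N_{g_D}^+}.
\]
When $\fd$ is small, extending $\mathbf U$ by $(\rho_0^-,\mathbf 0,p_0^-)$ gives a flow in the whole nozzle with the contact discontinuity $r=g_D(x_1)$.

\begin{remark}
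This is \cite[Problem 2.2]{BY} under weaker hypotheses. There, $S_\en-S_0^+$ and $\beta_\en-\beta_0$ are small in $C^{2,\alpha}$, and $u_r^\en$ vanishes near $\partial I$. The background is also required to be pseudo-subsonic, that is, $\inf(1-u_0^2/c_0^2-u_0^2\beta_0^2/(4c_0^4))>0$, which implies \eqref{subsonic}. If the background is pseudo-subsonic, then so is every solution with small $\fd$.
\end{remark}

The behavior of solutions is governed by a Sturm--Liouville problem. Put
\[
s:=\frac{\beta_0^2}{u_0^2},\qquad \frac1{k(r)}:=1-\frac{u_0^2}{c_0^2(r)}=1-\frac1{M_0^{-2}+\gamma s\ln(2r)},
\]
\[
P\phi:=k\Big(\phi'+\frac{1+s}r\phi\Big),\qquad
\cA\phi:=-(P\phi)'+\frac srP\phi-\frac{s^2+4s}{r^2}\phi .
\]
With $\langle\phi,\varphi\rangle:=\int_I\phi\varphi\,r\,dr$, integration by parts gives
\begin{equation}\label{Green}
\begin{gathered}
\langle\cA\phi,\varphi\rangle=Q(\phi,\varphi)-\big[r(P\phi)\varphi\big]_{1/2}^1,\\
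Q(\phi,\varphi):=\int_I\Big(\frac{P\phi\,P\varphi}k-\frac{s^2+4s}{r^2}\phi\varphi\Big)r\,dr .
\end{gathered}
\end{equation}
Thus $\cA$, with the boundary conditions $P\phi(\frac12)=0$ and $\phi(1)=0$, is self-adjoint. It has simple eigenvalues $\lambda_1<\lambda_2<\cdots$ tending to infinity and orthonormal eigenfunctions $\phi_j$, which satisfy $\phi_j(\frac12)\ne0$ and $P\phi_j(1)\ne0$. Let $N\ge0$ be the number of nonpositive eigenvalues, and set
\[
\kappa_j:=\sqrt{-\lambda_j}\quad(j\le N),\qquad \nu:=\hf\sqrt{\lambda_{N+1}} .
\]
We call $\beta_0$ \emph{critical} if $0$ is an eigenvalue, and denote the set of critical values by $\mathfrak C$.

\begin{proposition}\label{prop-crit}
The set $\mathfrak C$ has finitely many points in each bounded interval. There is a number $\beta_*$, depending only on $(u_0,M_0,\gamma)$, such that $\lambda_1$ has the sign of $\beta_*-|\beta_0|$. It satisfies
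\begin{equation}\label{beta-bounds}
\tfrac23u_0<\beta_*<\tfrac54(1-M_0^2)^{-1/4}u_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi_s$ solve $\cA\varphi_s=0$ on $[\frac12,\infty)$ with $\varphi_s(\frac12)=1$ and $P\varphi_s(\frac12)=0$. Then $\beta_0\in\mathfrak C$ if and only if $\varphi_s(1)=0$. The function $s\mapsto\varphi_s(1)$ is analytic near $[0,\infty)$, and $\varphi_0=1/(2r)$. This proves the first assertion.

In the variable $t=\ln(2r)$, the function $\varpi=-rP\varphi_s/\varphi_s$ solves
\begin{equation}\label{Riccati}
\frac{d\varpi}{dt}=s^2+4s+2(1+s)\varpi+\frac{\varpi^2}k,\qquad\varpi(0)=0 .
\end{equation}
Let $s>0$. Then $\varpi\ge0$ up to its blow-up time $t_*(s)$, which corresponds to the first zero of $\varphi_s$. Since $1-M_0^2\le1/k\le1$,
\begin{gather*}
t_*(s)\le\int_0^\infty\frac{d\varpi}{(s+\sqrt{1-M_0^2}\,\varpi)^2}=\frac1{s\sqrt{1-M_0^2}},\\
t_*(\tfrac49)\ge\int_0^\infty\frac{d\varpi}{(\varpi+\frac{10}9)(\varpi+\frac{16}9)}=\frac32\ln\frac85>\ln2 .
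\end{gather*}
The function $t_*$ is continuous because the zeros of $\varphi_s$ are simple. It is nonincreasing because the right side of \eqref{Riccati} increases with $s$. Hence $\{t_*=\ln2\}$ is a nonempty interval, and by the first assertion it is a single point $s_*$. By Sturm's theorem, $\lambda_1$ has the sign of $t_*(s)-\ln2$. Take $\beta_*=u_0\sqrt{s_*}$, and note that $1/\ln2<25/16$.
\end{proof}

To describe the far field, define the downstream wave amplitude of a solution by
\[
\mathfrak w:=\liminf_{L\to\infty}\max_{[L,L+1]}|g_D'|.
\]
For $j\le N$, define the following linear functionals of the perturbation:
\[
\mathcal T_j:=\frac{\langle u_r^\en,\phi_j\rangle}{u_0}+P\phi_j(1)\int_0^{L_0}(R(x)-R_\infty)\cos(\kappa_jx)\,dx .
\]

\begin{convention}
Unless stated otherwise, constants depend only on $L_0$, $\rho_0^+$, $u_0$, $p_0^-$, $\gamma$, $\alpha$ and $\beta_0$.
\end{convention}

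\begin{theorem}\label{main}
Assume \eqref{subsonic}, and let $\beta_0\in\R$ be arbitrary. There are positive constants $\sigma_1,d_0,b_0,C$ and an exponent $q\ge1$ such that the following hold whenever \eqref{data} holds and $\sigma\le\sigma_1$.
\begin{itemize}
\item[(a)] (Existence) Problem~\ref{prob} has a solution with
\[
\fd\le C\sigma^{1/q}.
\]
Here $q=1$ if $\beta_0\notin\mathfrak C$, and $q=\frac32$ if $|\beta_0|=\beta_*$.

\item[(b)] (Uniqueness and multiplicity) Let $\beta_0\notin\mathfrak C$. There is a family of pairwise distinct solutions, indexed by $\{\bb\in\R^N:|\bb|\le b_0\}$, with $\fd\le C(\sigma+|\bb|)$. It contains every solution with $\fd\le d_0$. In particular, the solution with $\fd\le d_0$ is unique if $|\beta_0|<\beta_*$, and is not unique if $|\beta_0|>\beta_*$.

\item[(c)] (Asymptotic state) Let $\beta_0\notin\mathfrak C$, and consider any solution with $\fd\le d_0$. If $|\beta_0|<\beta_*$, then $\mathfrak w=0$. If $|\beta_0|>\beta_*$, then
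\begin{equation}\label{wave}
\mathfrak w\ge C^{-1}\max_{j\le N}|\mathcal T_j|-C\sigma^2 .
\end{equation}
Whenever $\mathfrak w=0$, there is a constant $g_\infty$ such that for all $L\ge0$, with norms taken over $\{x_1>L\}$,
\begin{equation}\label{decay}
\|g_D-g_\infty\|_{2,\alpha}+\|u_r\|_{1,\alpha}+\Big\|\partial_rp-\frac{\rho u_\theta^2}r\Big\|_{0,\alpha}\le C\sigma e^{-\nu L}.
\end{equation}
In that case the flow converges along streamlines, at the same rate, to a columnar (that is, $x_1$-independent) solution in $g_\infty<r<R_\infty$.

\item[(d)] (Critical swirl) Let $\beta_0\in\mathfrak C$. For every $\sigma\in(0,\sigma_1]$ there are smooth data of size $\sigma$ for which every solution has $\fd\ge C^{-1}\sigma^{2/3}$.
\end{itemize}
The constants can be chosen uniformly for $\beta_0$ in compact subsets of $\R\setminus\mathfrak C$.
\end{theorem}

The data in (d) are
\begin{equation}\label{example}
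R\equiv1,\qquad S_\en=S_0^+,\qquad\beta_\en=\beta_0,\qquad u_r^\en=\sigma g_0,
\end{equation}
where $g_0\in C_c^\infty((\frac35,\frac9{10}))$ is fixed with $\|g_0\|_{1,\alpha}=1$ and $\langle g_0,\phi_N\rangle\ne0$. They are admissible in \cite{BY} as well.

\begin{corollary}
The following statement is true if and only if $|\beta_0|<\beta_*$: there is a constant $C$ such that, for all data with $\sigma$ small, Problem~\ref{prob} has a solution with $\fd\le C\sigma$ and $g_D'(x_1)\to0$ as $x_1\to\infty$.
\end{corollary}

\begin{proof}
For $|\beta_0|<\beta_*$, use (a) and (c). Otherwise take the data \eqref{example}, and use (d) if $\beta_0\in\mathfrak C$ and \eqref{wave} if $\beta_0\notin\mathfrak C$.
\end{proof}

\begin{remark}
The threshold is reached by fully subsonic flows. If $M_0\le\frac12$, then $\beta_*<1.35\,u_0$ by \eqref{beta-bounds}, while $|\mathbf u|<c$ in the background for $|\beta_0|<\sqrt3\,u_0$. We do not describe the far field at critical swirl, and we identify the optimal exponent in (a) at a critical swirl only for $\beta_0=\pm\beta_*$.
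\end{remark}

\section{Reformulation of Problem~\ref{prob} via streamline coordinates}\label{sec-ref}

After dividing $(\rho,\mathbf u,p)$ by $(\rho_0^+,u_0,\rho_0^+u_0^2)$, we may assume $\rho_0^+=u_0=1$. Then $s=\beta_0^2$, $S_0^+=p_0^+$ and $c_0^2=\gamma p_0^+$. We write $x,u,v$ for $x_1,u_{x_1},u_r$.

\subsection{The equation for the streamlines}
Let $r=Y(x,y)$ be the streamline that enters at radius $y\in I$, and let $m(y)=y(\rho u)(0,y)$ be the entrance mass flux. Both are unknown. Put
\[
Y=y+\xi(x,y),\qquad m=y(1+\mu(y)),\qquad\Lambda=y\beta_\en(y).
\]
Given $(\xi,\mu)$, define $\rho$ as the root near $1$ of
\begin{equation}\label{Bernoulli}
\frac{m^2(1+Y_x^2)}{2\rho^2Y^2Y_y^2}+\frac{\Lambda^2}{2Y^2}+\frac\gamma{\gamma-1}S_\en\rho^{\gamma-1}=B_0^+(y).
\end{equation}
At the background, the $\rho$-derivative of the left side is $c_0^2-1>0$. So $\rho$ is an analytic function of the other quantities near their background values. Set
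\begin{equation}\label{state}
u=\frac m{\rho YY_y},\qquad v=uY_x,\qquad u_\theta=\frac\Lambda Y,\qquad p=S_\en\rho^\gamma,
\end{equation}
\[
\mathcal E:=mv_x+Yp_y-\frac{m\Lambda^2}{Y^3u},\qquad
\cF(\xi,\mu):=\Big(\frac{\mathcal E}y,\ (p-p_0^-)\big|_{y=1/2}\Big),
\]
and $G(\xi,\mu):=u_r^\en/u(0,\cdot)$. The reformulated problem, posed on $[0,\infty)\times I$, is
\begin{equation}\label{LP}
\cF(\xi,\mu)=0,\qquad\xi(\cdot,1)=R-1,\qquad\xi(0,\cdot)=0,\qquad\xi_x(0,\cdot)=G(\xi,\mu).
\end{equation}

For a function, $\|\cdot\|_{[t]}$ denotes the $C^{2,\alpha}$ norm over $t\le x\le t+1$. For a pair $(f(x,y),h(x))$ such as $\cF$, it denotes the $C^\alpha\times C^{1,\alpha}$ norm over the same range. We put
\[
\|\cdot\|:=\sup_{t\ge0}\|\cdot\|_{[t]},\qquad\|\cdot\|_*:=\sup_{t\ge0}e^{-\nu t}\|\cdot\|_{[t]},\qquad d:=\|\xi\|+\|\mu\|_{1,\alpha}+\sigma .
\]

\begin{lemma}\label{lem-equiv}
A solution of \eqref{LP} with small $d$ defines a solution of Problem~\ref{prob} with $g_D=Y(\cdot,\frac12)$ and $\fd\le Cd$. Conversely, a solution of Problem~\ref{prob} with small $\fd+\sigma$ arises in this way from exactly one pair $(\xi,\mu)$, and $d\le C(\fd+\sigma)$.
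\end{lemma}

\begin{proof}
The map $(x,y)\mapsto(x,Y)$ is $C^{2,\alpha}$-close to the identity. By \eqref{state}, the function $\psi$ defined by
\begin{equation}\label{stream}
\psi(x,Y(x,y))=\int_{1/2}^ym
\end{equation}
satisfies $(\psi_x,\psi_r)=(-r\rho v,r\rho u)$. This gives conservation of mass. The quantities $B$, $S$ and $ru_\theta$ depend only on $y$, so they are transported. The expression $\mathcal E$ is $YY_y$ times the radial component of $\rho\mathbf u\cdot\nabla\mathbf u+\nabla p$. The axial component then vanishes too, because $u>0$ and
\[
\mathbf u\cdot(\rho\mathbf u\cdot\nabla\mathbf u+\nabla p)=\rho\,\mathbf u\cdot\nabla B-\frac{\rho^\gamma}{\gamma-1}\mathbf u\cdot\nabla S .
\]
The boundary conditions follow from \eqref{LP}, and the bound on $\fd$ from \eqref{state}.

Conversely, let $m=y(\rho u)(0,y)$ and $\psi=\int_{g_D(x)}^rt(\rho u)(x,t)\,dt$. Then $\nabla\psi=(-r\rho v,r\rho u)$. So $\psi$ is constant on the wall and lies within $C\fd$ of $\frac12(r^2-\frac14)$ in $C^{2,\alpha}$. Define $Y$ by \eqref{stream} and reverse the computation.
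\end{proof}

\subsection{Linearization and flow force}
Linearize \eqref{Bernoulli} and \eqref{state} in $(\xi,\mu)$ at the background, and denote variations by dots:
\[
\dot\rho+\dot u+\xi_y+\xi/y=\mu,\qquad\dot u-s\xi/y+\dot p=0,\qquad\dot p=c_0^2\dot\rho .
\]
Hence $\dot p=P\xi-k\mu$. Also $\dot{\mathcal E}=y\xi_{xx}+y\dot p_y+s\xi/y-s(\mu-3\xi/y-\dot u)$. The linearization of $\cF$ is therefore
\[
\cL(\xi,\mu)=\Big(\xi_{xx}+\dot p_y-\frac sy(\dot p+\mu)+\frac{s^2+4s}{y^2}\xi,\ \dot p\big|_{y=1/2}\Big).
\]
In particular, $\cL(\xi,0)=(\xi_{xx}-\cA\xi,\,P\xi|_{y=1/2})$.

On each slab $t\le x\le t+1$, $\cF$ is a smooth map of $(\xi,\mu,S_\en,\beta_\en)$ in the H\"older spaces above, and this map does not depend on $t$. So $\cR:=\cL-\cF$ satisfies
\begin{equation}\label{rem}
\begin{gathered}
\|\cR(0,0)\|+\|G\|_{1,\alpha}\le C\sigma,\qquad
\|\Delta\cR\|_{[t]}\le Cd\,(\|\Delta\xi\|_{[t]}+\|\Delta\mu\|_{1,\alpha}),\\
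\|\Delta G\|_{1,\alpha}\le C\sigma(\|\Delta\xi\|_{[0]}+\|\Delta\mu\|_{1,\alpha}).
\end{gathered}
\end{equation}
Here and below, $\Delta$ denotes the difference between the values at two arguments, and $d$ is a small bound for both.

The following observation lets us eliminate the mass flux.
\begin{itemize}
\item[(M)] For $\xi_*\in C^{2,\alpha}(I)$ and $(f_*,h_*)\in C^\alpha(I)\times\R$, there is exactly one $\mu\in C^{1,\alpha}(I)$ with $\cL(\xi_*,\mu)=(f_*,h_*)$. It is a bounded linear function of $(\xi_*,f_*,h_*)$.
\end{itemize}
Indeed, substituting $\mu=(P\xi_*-\dot p)/k$ gives an initial value problem for a linear first order equation for $\dot p$.

Next consider the Lagrangian
\[
\sL(y,Y,Y_x,Y_y):=(p-p_0^-)YY_y+m(u+vY_x),
\]
which is even in $Y_x$. At fixed $y$, \eqref{Bernoulli} gives $dp=-\rho(u\,du+v\,dv)+\rho\Lambda^2Y^{-3}dY$. Consequently
\[
\sL_{Y_x}=mv,\qquad\sL_{Y_y}=(p-p_0^-)Y,\qquad\sL_Y=(p-p_0^-)Y_y+\frac{m\Lambda^2}{Y^3u},
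\]
and $\mathcal E=\partial_x\sL_{Y_x}+\partial_y\sL_{Y_y}-\sL_Y$. Where $\mathcal E=0$, we have $\partial_x(Y_x\sL_{Y_x}-\sL)=-\partial_y(Y_x\sL_{Y_y})$. Thus
\[
\mathcal H(x):=\int_I(Y_x\sL_{Y_x}-\sL)\,dy
\]
is constant on any interval of $x$ on which $\cF=0$ and $\xi(x,1)$ is constant. Up to normalization, $-\mathcal H$ is the flow force.

For $\xi\in C^1(I)$, put $\cJ_\mu[\xi]:=\int_I\sL(y,y+\xi,0,1+\xi')\,dy$. Since $\sL_{Y_xY_x}=y$ at the background,
\begin{equation}\label{H}
\mathcal H(x)=\hf(1+O(d))\langle\xi_x,\xi_x\rangle-\cJ_\mu[\xi(x,\cdot)].
\end{equation}
We regard first derivatives of $\cJ_\mu$ as functionals on $\cV:=\{\varphi\in C^1(I):\varphi(1)=0\}$. For $\xi\in C^{2,\alpha}(I)$, writing $\cF(\xi,\mu)=(\cF^1,\cF^2)$, we have
\begin{equation}\label{J1}
\cJ_\mu'[\xi]\varphi=-\langle\cF^1,\varphi\rangle-Y(\hf)\,\cF^2\,\varphi(\hf).
\end{equation}
A bar on $\cF$ or $\cJ$ indicates that $(\mu,S_\en,\beta_\en)=(0,S_0^+,\beta_0)$. By \eqref{J1} and \eqref{Green},
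\begin{equation}\label{J2}
\bar\cJ'[0]=0,\qquad\bar\cJ''[0](\xi,\varphi)=Q(\xi,\varphi)\quad\text{for }\xi\in C^1(I),\ \varphi\in\cV .
\end{equation}

\subsection{Columnar flows}
With $Z=Y^2/2$, define
\[
\mathsf u(y,Z,p):=\Big(2B_0^+(y)-\frac{sy^2}{2Z}-\frac{2\gamma}{\gamma-1}p_0^+(y)^{1/\gamma}p^{1-1/\gamma}\Big)^{1/2}.
\]
For $\xi$ independent of $x$, the equation $\bar\cF(\xi)=0$ becomes
\begin{equation}\label{col}
Z_y=-y\,\mathsf u_p,\qquad p_y=y\,\mathsf u_Z,\qquad p(\hf)=p_0^- .
\end{equation}
For $r_0$ near $\frac12$, let $Y(y;r_0)$ be the solution with $Y(\frac12;r_0)=r_0$, and put $\mathsf R(r_0):=Y(1;r_0)$. These functions are analytic, and $Y(y;\frac12)=y$. Let $n$ be the order of the zero of $\mathsf R-1$ at $r_0=\frac12$.

\begin{lemma}\label{lem-col}
\begin{itemize}
\item[(i)] $n$ is finite, and $n=1$ if and only if $\beta_0\notin\mathfrak C$.
\item[(ii)] If $|\beta_0|=\beta_*$, then $n=2$.
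\item[(iii)] If $\beta_0\in\mathfrak C$, there are a constant $\fc\ne0$ and an analytic curve $\Phi(a)=a\phi_N+O(a^2)$ in $C^{2,\alpha}(I)\cap\cV$ such that
\[
\bar\cF(\Phi(a))=O(a^n),\quad\bar\cJ'[\Phi(a)]=O(a^n),\quad\bar\cJ'[\Phi(a)]\Phi'(a)=\fc a^n+O(a^{n+1}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{1.} We have $\partial_{r_0}Y(\cdot\,;\frac12)=\varphi_s$, so $\mathsf R'(\frac12)=\varphi_s(1)$. This proves the second part of (i). To prove the first, suppose that $\mathsf R\equiv1$. Then $s>0$.

Take $r=Y$ as the independent variable, and let $\rho=(p/p_0^+(y))^{1/\gamma}$. Along \eqref{col} we have $du/dy=\mathsf u_y$. Hence
\begin{equation}\label{col-r}
\frac{dy}{dr}=\frac{\rho ur}y,\qquad\frac{dp}{dr}=\frac{s\rho y^2}{r^3},\qquad
\frac{du}{dr}=\frac{s\rho r}{y^2}\Big(\frac{\gamma-\rho^{\gamma-1}}{\gamma-1}-\frac{y^2}{r^2}\Big),
\end{equation}
with $(y,p,u)=\big(\frac12,\,p_0^-,\,(1+s-s/(4r_0^2))^{1/2}\big)$ at $r=r_0$. This system is analytic on the set where $r$, $y$, $p$ and $p_0^+(y)$ are positive, with no restriction on the sign of $u$. Differentiation shows that its solutions with these initial values satisfy
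\begin{equation}\label{col-B}
\frac{u^2}2+\frac{sy^2}{2r^2}+\frac\gamma{\gamma-1}p_0^+(y)^{1/\gamma}p^{1-1/\gamma}=B_0^+(y).
\end{equation}

The set of $r_0\in I$ for which the solution exists on $[r_0,1]$ is open in $I$. Let $E$ be its component containing $\frac12$. By analyticity, $y(1)=1$ for every $r_0\in E$.

Let $r_0\in E$. Clearly $p\ge p_0^-$. If $\min y<\frac12$, the minimum is attained in the interior of $[r_0,1]$. At that point $u=0$ and $du/dr\ge0$, so $\rho^{\gamma-1}\le\gamma$. Since $p_0^+(y)=p\rho^{-\gamma}$ and $p_0^+$ is increasing, we obtain in all cases
\[
p_0^+(y)\ge\gamma^{-\gamma/(\gamma-1)}p_0^-\quad\text{on }[r_0,1].
\]
Since $B_0^+$ grows only logarithmically, \eqref{col-B} bounds $y$ from above, and then bounds $|u|$ and $p$. So the solutions with $r_0\in E$ remain in one compact subset of the domain of \eqref{col-r}. Therefore $E$ is closed, and $E=I$. But $y(1)=\frac12$ when $r_0=1$. This contradiction proves (i).

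\textbf{2.} Let $|\beta_0|=\beta_*$, and let dots now denote $r_0$-derivatives at $\frac12$. By the proof of Proposition~\ref{prop-crit}, $\dot Z=y\varphi_s>0$ and $\dot p=P\varphi_s\le0$ on $[\frac12,1)$, and $\dot Z(1)=0$. For fixed $y$, put
\[
\mathsf v(t):=\mathsf u\big(y,\,\hf y^2+t\dot Z,\,p_0^+(y)+t\dot p\big),\qquad e(t):=\hf\mathsf v(t)^2 .
\]
The linearization of \eqref{col} is trace-free. Differentiating \eqref{col} twice in $r_0$ therefore gives
\[
\frac d{dy}(\dot Z\ddot p-\dot p\ddot Z)=y\,\mathsf v'''(0).
\]
At $t=0$ and for $y<1$, the formula for $\mathsf u$ yields $\mathsf v=1$, $e'>|\dot p|$, $e''\le\dot p^2/c_0^2\le\dot p^2$ and $e'''\ge0$. Hence
\[
\mathsf v'''=e'''+3e'\big((e')^2-e''\big)>0 .
\]
Since $\dot p=\ddot p=0$ at $y=\frac12$, integration gives $-\dot p(1)\ddot Z(1)>0$. Thus $\mathsf R''(\frac12)=\ddot Z(1)\ne0$.

\textbf{3.} Let $\beta_0\in\mathfrak C$ and $r_0=\frac12+a\phi_N(\frac12)$. Then $\mathsf R(r_0)-1=c_1a^n+O(a^{n+1})$ with $c_1\ne0$ and $n\ge2$. Define
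\[
\Phi(a):=Y(\cdot\,;r_0)-y-(\mathsf R(r_0)-1).
\]
Both $\bar\cF$ and $\bar\cJ'$ vanish at $Y(\cdot\,;r_0)-y$. So $\bar\cF(\Phi(a))=O(a^n)$, and by \eqref{J2},
\[
\bar\cJ'[\Phi(a)]=-c_1a^nQ(1,\cdot)+O(a^{n+1}).
\]
By \eqref{Green}, $Q(1,\phi_N)=P\phi_N(1)\ne0$. Take $\fc=-c_1P\phi_N(1)$.
\end{proof}

\begin{theorem}\label{thm-L}
Let $q:=\max\{\frac{n+1}2,\,n-1\}$, and let $\sigma$ be sufficiently small.
\begin{itemize}
\item[(a)] Problem \eqref{LP} has a solution with $d\le C\sigma^{1/q}$.
\item[(b)] If $\beta_0\notin\mathfrak C$, there are constants $b_0,d_1>0$ and pairwise distinct solutions, indexed by $\bb\in\R^N$ with $|\bb|\le b_0$, such that $d\le C(\sigma+|\bb|)$. Every solution with $d\le d_1$ is among them.
\end{itemize}
\end{theorem}

We prove Theorem~\ref{thm-L} in Section~\ref{sec-51}, after solving a cut-off problem.

\section{Problems with cut-off amplitudes}\label{sec-cut}

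\subsection{Iteration framework}
Consider the linear problem
\begin{equation}\label{lin}
\cL(\zeta,0)=(f,h),\qquad\zeta(\cdot,1)=\mathfrak r,\qquad\zeta_x(0,\cdot)=g,
\end{equation}
where $\|(f,h)\|+\|\mathfrak r\|+\|g\|_{1,\alpha}<\infty$ and
\begin{equation}\label{compat}
h'(0)=\mathfrak r'(0)=0,\qquad g(\hf)=g'(\hf)=g(1)=0 .
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\{\phi_1,\dots,\phi_N\}^\perp$, and write
\begin{equation}\label{split}
\zeta=\sum_{j\le N}a_j(x)\phi_j+\eta,\qquad\eta=\Pi\zeta,\qquad z:=(\kappa_ja_j,\,a_j')_{j\le N}\in\R^{2N}.
\end{equation}
Set
\[
F_j:=\langle f,\phi_j\rangle+\hf\phi_j(\hf)\,h+P\phi_j(1)\,\mathfrak r .
\]
By \eqref{Green}, problem \eqref{lin} is equivalent to the two problems
\begin{gather}
a_j''+\kappa_j^2a_j=F_j,\qquad a_j'(0)=\langle g,\phi_j\rangle\qquad(j\le N),\label{modes}\\
\cL(\eta,0)=\Big(f-\sum_{j\le N}F_j\phi_j,\ h\Big),\quad\eta(\cdot,1)=\mathfrak r,\quad\eta_x(0,\cdot)=\Pi g,\quad\Pi\eta=\eta .\label{eta}
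\end{gather}

\begin{lemma}\label{lem-lin}
Problem \eqref{eta} has exactly one solution with $\|\eta\|<\infty$. It satisfies
\[
\|\eta\|_{[t]}\le C\sup_{t'\ge0}e^{-\nu|t-t'|}\big(\|(f,h)\|_{[t']}+\|\mathfrak r\|_{[t']}\big)+Ce^{-\nu t}\|g\|_{1,\alpha}.
\]
In particular, the solution operator is bounded for both $\|\cdot\|$ and $\|\cdot\|_*$.
\end{lemma}

Solutions of \eqref{modes} need not be bounded, which is the reason for the cut-off. Let $\delta>0$ be small and put
\[
\varepsilon:=\delta^{(n+1)/2}.
\]
We treat two cases together.

\emph{Noncritical case} ($n=1$). The free parameter is $\bb\in\R^N$. We set $w:=\zeta$, and we read $a$, $\Phi$, $\fc$, $\ell$ and $\hat\ell$ below as zero.

\emph{Critical case} ($n\ge2$, $\kappa_N=0$). We set $\bb:=0$, $a:=a_N$ and $w:=\zeta-a\phi_N$. The free parameter is a number $\ell$ with $|\ell|\le|\fc|$, and we put
\begin{equation}\label{ell}
\hat\ell:=\ell\delta^n-\cJ_0'[R_\infty-1]\phi_N=\ell\delta^n+O(\sigma).
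\end{equation}
Here $\cJ_0$ is $\cJ_\mu$ with $\mu=0$ and the given $S_\en$, $\beta_\en$.

From here to the end of Section~\ref{sec-51}, $o(1)$ denotes a quantity that tends to zero with
\[
\vartheta:=\delta+(\sigma+|\bb|)\delta^{-q},
\]
uniformly in all other variables. By the choice of $q$, the number $\tau:=\sigma+|\bb|+|\hat\ell|$ satisfies
\begin{equation}\label{tau}
\tau=o(\varepsilon),\qquad\tau\delta=o(\delta^n).
\end{equation}
Define
\[
W(A):=\frac{\fc}{n+1}A^{n+1}+\ell A,
\]
and fix $K>0$ such that $K^2/2\ge1+|W(A)|$ for all $|A|\le3$ and $|\ell|\le|\fc|$. Let $\chi:\R^{2N}\to[0,1]$ be smooth, with $\chi=1$ for $|z|\le K$ and $\chi=0$ for $|z|\ge2K$. Let $\Theta\in C_c^\infty(\R)$ be the identity on $[-3,3]$.

For a constant $K_1$ to be chosen, the iteration set is
\[
\mathcal K:=\left\{\zeta\in C^{2,\alpha}_{\rm loc}([0,\infty)\times I)\ \left|\
\begin{aligned}
&\|a'\|_{1,\alpha}+\|w\|\le K_1\varepsilon,\quad a(0)=0,\\
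&\zeta_x=\zeta_{xy}=0\ \text{ at }(0,\hf)
\end{aligned}\right.\right\}.
\]
It is complete for $\|\cdot\|_*$. For $\zeta\in\mathcal K$, put $\hat a:=\delta\Theta(a/\delta)$, and use (M) to define $(\xi,\mu)$ by
\begin{equation}\label{ansatz}
\xi:=\Phi(\hat a)+w-\zeta(0,\cdot),\qquad\cL(-\zeta(0,\cdot),\mu)=(-\hat\ell\phi_N,0).
\end{equation}
Take as data
\begin{equation}\label{it-data}
(f,h):=\cL(\hat a\phi_N+w,0)-\cF(\xi,\mu),\qquad\mathfrak r:=R-1,\qquad g:=G(\xi,\mu).
\end{equation}
Since $a(0)=0$, the functions $\xi$, $\zeta$ and $\hat a\phi_N+w$ have the same $x$-derivative at $x=0$. Along $y=\frac12$, the pressure is a function of $(Y,Y_x^2,Y_y)$. So $h'(0)=0$, and the rest of \eqref{compat} follows from \eqref{data}.

Define $\mathcal I\zeta:=\sum_{j\le N}\tilde a_j\phi_j+\tilde\eta$. Here $\tilde\eta$ solves \eqref{eta} for the data \eqref{it-data}, and
\begin{equation}\label{cut-ode}
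\tilde a_j''+\kappa_j^2\tilde a_j=\chi(\tilde z/\varepsilon)F_j,\qquad\tilde a_j(0)=b_j,\qquad\tilde a_j'(0)=\langle g,\phi_j\rangle,
\end{equation}
with $\tilde z=(\kappa_j\tilde a_j,\tilde a_j')_{j\le N}$.

\begin{proposition}\label{prop-cut}
There is a constant $K_1$ such that, for small $\vartheta$, the map $\mathcal I$ has a unique fixed point $\zeta\in\mathcal K$. It depends continuously on $(\bb,\ell)$ in the norm $\|\cdot\|_*$, and
\begin{equation}\label{fp-est}
\|\zeta\|_*\le C\tau,\qquad\|\eta\|=o(\varepsilon).
\end{equation}
The pair \eqref{ansatz} has $d\le C\delta$ and satisfies the last three conditions in \eqref{LP}. It satisfies $\cF(\xi,\mu)=0$ wherever $|z|<K\varepsilon$ and $|a|<3\delta$.
\end{proposition}

\subsection{Proof of Lemma~\ref{lem-lin}}
\textbf{1.} If a function $E$ solves \eqref{lin} for some data, then $\Pi E$ solves \eqref{eta} for the same data. We use this twice to remove the boundary data.

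Extend $g$ to $C^{1,\alpha}(\R)$. Let $\chi_0$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and put
\[
E_1:=\hf\chi_0(x)\int_{y-x}^{y+x}g .
\]
Then $\|E_1\|\le C\|g\|_{1,\alpha}$ and $\partial_xE_1(0,\cdot)=g$. Subtracting the data of $E_1$ reduces the problem to $g=0$. It preserves \eqref{compat}, because $Pg(\frac12)=g(1)=0$.

By \eqref{compat}, the even extensions of $f$, $h$ and $\mathfrak r$ to $x\in\R$ keep their regularity. Let $\chi_1(y)$ be smooth, equal to $0$ near $\frac12$ and to $1$ near $1$, and put
\[
E_2:=\chi_1(y)\mathfrak r(x)+\frac{1-\chi_1(y)}{2k(\frac12)}\int_{x-y+1/2}^{x+y-1/2}h .
\]
This function is even in $x$, and it has the boundary data $h$ and $\mathfrak r$. Its $C^{2,\alpha}$ norm on a slab is controlled by the data on the neighboring slabs. So we may also assume $h=\mathfrak r=0$.

\textbf{2.} Let $\cA_+\ge4\nu^2$ be the restriction of $\cA$ to the range of $\Pi$, and define
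\[
\eta(x):=-\frac12\int_\R\cA_+^{-1/2}\exp\big(-|x-x'|\cA_+^{1/2}\big)\Pi f(x')\,dx' .
\]
The $L^2(I)$ norms of $\eta(x)$, $\eta_x(x)$ and $\cA_+^{1/2}\eta(x)$ are at most $C\int e^{-2\nu|x-x'|}\|f(x')\|_{L^2}\,dx'$. Hence $\eta$ is an even $H^1_{\rm loc}$ weak solution of $\eta_{xx}-\cA\eta=\Pi f$ on $\R\times I$, with homogeneous conormal and Dirichlet conditions on the two sides.

The operator is uniformly elliptic with smooth coefficients. By local Schauder theory \cite{ADN,GT}, $\eta$ is $C^{2,\alpha}$ up to both sides. Moreover, $\|\eta\|_{[t]}$ is bounded by a constant times the sum of $\|\eta\|_{L^2}$ and $\|\Pi f\|_{C^\alpha}$ over $[t-1,t+2]\times I$. This gives the estimate.

If $\eta$ is a bounded solution with zero data and $j>N$, then $\eta_j=\langle\eta,\phi_j\rangle$ is bounded and solves $\eta_j''=\lambda_j\eta_j$ with $\eta_j'(0)=0$. So $\eta_j=0$, which proves uniqueness.
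\qed

\subsection{Proof of Proposition~\ref{prop-cut}}
\textbf{1.} We first estimate the data \eqref{it-data}. In this step, constants may depend on $K_1$. By \eqref{ansatz}, $d\le C\delta$ and
\begin{equation}\label{fh}
(f,h)=(\hat\ell\phi_N,0)+\cR(\xi,\mu)-\cL\big(\Phi(\hat a)-\hat a\phi_N,\,0\big).
\end{equation}
Since $\|(a/\delta)'\|_{1,\alpha}\le K_1$, we have $\|\hat a\|\le C\delta$, $\|\hat a'\|_{1,\alpha}\le C\varepsilon$ and $\|\Delta\hat a\|_{[t]}\le C\|\Delta a\|_{[t]}$. Now \eqref{rem} and $\Phi(a)-a\phi_N=O(a^2)$ give
\begin{equation}\label{Lip}
\|\Delta(f,h)\|_*+\|\Delta g\|_{1,\alpha}\le C\delta\|\Delta\zeta\|_*+C|\Delta\hat\ell| .
\end{equation}
We claim also that
\begin{equation}\label{small}
\|(f,h)\|+\|\mathfrak r\|+\|g\|_{1,\alpha}=o(\varepsilon).
\end{equation}
In the noncritical case, the left side is at most $C(\sigma+\delta^2)$. In the critical case, fix $t$ and let $a_0=\hat a(t)$. On the slab $[t,t+1]\times I$, replace $(\hat a,\xi,\mu,\hat\ell)$ in \eqref{fh} by $(a_0,\Phi(a_0),0,0)$. This changes the right side by $O(\tau+\delta\varepsilon)$. Since $\cL(\phi_N,0)=0$, what remains is $-\cF(\Phi(a_0),0)$, which is $O(\sigma+\delta^n)$ by Lemma~\ref{lem-col}. As $\delta^n=o(\varepsilon)$ for $n\ge2$, \eqref{small} follows.

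\textbf{2.} System \eqref{cut-ode} has the form $\tilde z'=J\tilde z+\chi(\tilde z/\varepsilon)F$, where $J$ is antisymmetric and $F=(0,F_j)_{j\le N}$. Here $|\tilde z(0)|+\|F\|_{0,\alpha}=o(\varepsilon)$. Since $|\tilde z|$ is stationary wherever $|\tilde z|\ge2K\varepsilon$, we get $|\tilde z|\le2K\varepsilon$.

The equation then gives $\|\tilde z\|_{1,\alpha}\le C_0\varepsilon$ for small $\vartheta$, with $C_0$ independent of $K_1$. Lemma~\ref{lem-lin} and \eqref{small} give $\|\tilde\eta\|=o(\varepsilon)$. Finally, $\partial_x(\mathcal I\zeta)(0,\cdot)=g$. We can therefore fix $K_1$ so that $\mathcal I(\mathcal K)\subset\mathcal K$ for small $\vartheta$.

\textbf{3.} For two solutions of \eqref{cut-ode}, the antisymmetry of $J$ and the bound $|F|=o(\varepsilon)$ give
\[
|\Delta\tilde z|'\le|\Delta F|+\tfrac\nu2|\Delta\tilde z| .
\]
Hence $\sup e^{-\nu x}|\Delta\tilde z|\le C(|\Delta\tilde z(0)|+\sup e^{-\nu x}|\Delta F|)$. The corresponding H\"older bounds follow from the equation. In the critical case, $\Delta\tilde a_N$ is estimated by integrating $\Delta\tilde a_N'$. Together with Lemma~\ref{lem-lin} and \eqref{Lip}, this yields
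\[
\|\Delta(\mathcal I\zeta)\|_*\le C\delta\|\Delta\zeta\|_*+C(|\Delta\hat\ell|+|\Delta\bb|).
\]
So $\mathcal I$ is a contraction, and its fixed point depends continuously on the parameters. Since $\|\mathcal I0\|_*\le C\tau$, we obtain \eqref{fp-est}.

At the fixed point, $\zeta(\cdot,1)=R-1$, and in particular $\zeta(0,1)=0$. The last three conditions in \eqref{LP} now follow from \eqref{ansatz}. Where $|z|<K\varepsilon$ and $|a|<3\delta$, we have $\cL(\zeta,0)=(f,h)$ and $\hat a\phi_N+w=\zeta$. By \eqref{it-data}, this means that $\cF(\xi,\mu)=0$.
\qed

\section{Free boundary problem in the infinitely long nozzle}\label{sec-inf}

\subsection{Proof of Theorem~\ref{thm-L}}\label{sec-51}
Let $\zeta$ be the fixed point, and let $[0,T)$ be the maximal interval on which $|z|<K\varepsilon$ and $|a|<3\delta$. By \eqref{fp-est} and \eqref{tau},
\begin{equation}\label{start}
|z|+|a|=o(\varepsilon)\quad\text{on }[0,L_0+1],
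\end{equation}
so $T>L_0+1$. We show that $T=\infty$ for small $\vartheta$ and a suitable $\ell$.

\textbf{1.} We expand the flow force on $[L_0,T)$, where it is constant. On this interval write
\[
\xi=\xi_*+\Phi(a)+w_1,\qquad\xi_*:=R_\infty-1-\zeta(0,\cdot),\qquad w_1:=w-(R_\infty-1)\in\cV .
\]
Both $\xi_*$ and $\mu$ are $O(\tau)$, by \eqref{fp-est} and (M). For $\varphi\in\cV$, put $\mathcal G[\varphi]:=\cJ_\mu[\xi_*+\varphi]-\bar\cJ[\varphi]$. Then $\mathcal G'$ and $\mathcal G''$ are $O(\tau)$ near $0$. By \eqref{ansatz} and \eqref{rem},
\[
\cF(\xi_*,\mu)-\cF(R_\infty-1,0)=(-\hat\ell\phi_N,0)+O(\tau^2).
\]
In the critical case, \eqref{J1} and \eqref{ell} therefore give $\mathcal G'[0]\phi_N=\ell\delta^n+O(\tau^2)$. Using \eqref{tau} and $\varepsilon^2=\delta^{n+1}$, we obtain in both cases
\begin{equation}\label{G}
\begin{aligned}
\mathcal G[\Phi(a)+w_1]&=\mathcal G[0]+\ell\delta^na+o(\varepsilon^2),\\
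\mathcal G'[\Phi(a)+w_1]\Phi'(a)&=\ell\delta^n+o(\delta^n).
\end{aligned}
\end{equation}

Next, expand $\bar\cJ$ at $\Phi(a)$. The term linear in $w_1$ vanishes in the noncritical case, and is $O(\delta^n\varepsilon)=o(\varepsilon^2)$ in the critical case. So Lemma~\ref{lem-col} and \eqref{J2} give
\[
\bar\cJ[\Phi(a)+w_1]=\bar\cJ[0]+\frac\fc{n+1}a^{n+1}+\hf Q(w_1,w_1)+o(\varepsilon^2).
\]
Since $\|\eta\|+\sigma=o(\varepsilon)$,
\[
Q(w_1,w_1)=-\sum_{j\le N}\kappa_j^2a_j^2+o(\varepsilon^2),\qquad\xi_x=\sum_{j\le N}a_j'\phi_j+o(\varepsilon).
\]
Insert these expansions in \eqref{H}, and evaluate the constant at $x=L_0$ by \eqref{start}. With $A:=a/\delta$, the result is
\begin{equation}\label{energy}
\frac{|z|^2}{2\varepsilon^2}=W(A)+o(1)\quad\text{on }[L_0,T).
\end{equation}
By the choice of $K$, $|z|/\varepsilon$ stays below a constant smaller than $K$. So $T$ can be finite only if $|A|$ reaches $3$.

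\textbf{2.} In the noncritical case $A=0$, so $T=\infty$. In the critical case, \eqref{energy} shows that, for small $\vartheta$, $A$ cannot reach a given point at which $W<0$.

If $n$ is even, take $\ell=-\fc/(n+1)$. Then $W=\frac\fc{n+1}A(A^n-1)$ is negative at $\frac12\operatorname{sgn}\fc$ and at $-2\operatorname{sgn}\fc$. If $n$ is odd and $\fc<0$, take $\ell=0$. Then $W(\pm1)<0$. In both situations $|A|<2$, since $A(L_0)=o(1)$. Hence $T=\infty$.

\textbf{3.} It remains to treat odd $n\ge3$ with $\fc>0$. Here we choose $\ell$ by shooting. Put
\[
V:=\frac1\varepsilon\int_I\sL_{Y_x}\Phi'(a)\,dy=\frac{a'}\varepsilon+o(1).
\]
Use the Euler--Lagrange equation and integrate by parts. The boundary terms vanish, because $\sL_{Y_y}=0$ at $y=\frac12$ and $\Phi'(a)\in\cV$. Since $\sL$ is even in $Y_x$,
\begin{align*}
\varepsilon V'&=\int_I\big(\sL_Y\Phi'(a)+\sL_{Y_y}\partial_y\Phi'(a)+\sL_{Y_x}\Phi''(a)a'\big)\,dy\\
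&=\cJ_\mu'[\xi(x,\cdot)]\Phi'(a)+O(\varepsilon^2).
\end{align*}
Differentiating the analytic function $\bar\cJ'[\Phi(a)]=O(a^n)$ in $a$ gives
\[
\bar\cJ''[\Phi(a)](\Phi'(a),w_1)=O(\delta^{n-1}\varepsilon)=o(\delta^n).
\]
With \eqref{G} and Lemma~\ref{lem-col}, we find $\varepsilon V'=\fc a^n+\ell\delta^n+o(\delta^n)$. In the variable $X=(x-L_0)\varepsilon/\delta$, this reads
\begin{equation}\label{planar}
A_X=V+o(1),\qquad V_X=\fc A^n+\ell+o(1),\qquad(A,V)|_{X=0}=o(1).
\end{equation}

Let $D:=\{|A+V|\le1,\ |A-V|\le1\}$. By Step 1, $x<T$ as long as $(A,V)$ has remained in $D$. Put
\[
\ell_0:=\hf\min_{0\le t\le1}(1-t+\fc t^n)\in(0,\fc),
\]
and let $|\ell|\le\ell_0$. On the sides $A+V=\pm1$ of $D$, \eqref{planar} gives $\pm(A+V)_X\ge\ell_0+o(1)$. On the sides $A-V=\pm1$, it gives $\pm(A-V)_X\le-\ell_0+o(1)$. So a trajectory can first meet $\partial D$ only on a side $A+V=\pm1$, and it then crosses that side transversally.

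Let $E_\pm\subset[-\ell_0,\ell_0]$ be the two corresponding sets of parameters. They are disjoint. They are relatively open, by transversality and the continuous dependence in Proposition~\ref{prop-cut}.

For $\ell=\ell_0$, the solution of \eqref{planar} without the error terms has $A$ and $V$ increasing, and it crosses $A+V=1$ in finite time. By Gronwall's inequality, $\ell_0\in E_+$ for small $\vartheta$. Likewise $-\ell_0\in E_-$. Since $[-\ell_0,\ell_0]$ is connected, some $\ell$ belongs to neither set. For this $\ell$ the trajectory stays in $D$, and $T=\infty$.

\textbf{4.} We have solved \eqref{LP} with $d\le C\delta$ whenever $\vartheta\le\vartheta_0$, for some $\vartheta_0>0$. Choose $\delta^q=2(\sigma+|\bb|)/\vartheta_0$, or take the background if $\sigma+|\bb|=0$. This proves (a), and it gives the solutions and the estimate in (b).

Now let $\beta_0\notin\mathfrak C$, and let $(\xi,\mu)$ be any solution of \eqref{LP} with small $d$. Since $0$ is not an eigenvalue, there is a unique $\xi_\mu\in C^{2,\alpha}(I)$ with $\cL(\xi_\mu,\mu)=0$ and $\xi_\mu(1)=0$. Set
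\[
\zeta:=\xi-\xi_\mu,\qquad b_j:=-\langle\xi_\mu,\phi_j\rangle .
\]
Then $\zeta(0,\cdot)=-\xi_\mu$, the relations \eqref{ansatz} hold, and $\|\zeta\|+|\bb|\le Cd$.

Fix $\delta=\vartheta_0/2$. If $d$ is small enough, then $\vartheta\le\vartheta_0$, $\zeta\in\mathcal K$ and $|z|<K\varepsilon$. So $\zeta$ is the unique fixed point of $\mathcal I$ with parameter $\bb$, and a small solution is determined by its vector $\bb$. For the solutions constructed above, \eqref{ansatz} shows that this vector is the parameter used in the construction. This proves (b).
\qed

\subsection{Proof of Theorem~\ref{main}(a) and (b)}
Combine Theorem~\ref{thm-L} with Lemma~\ref{lem-equiv}. The values of $q$ follow from Lemma~\ref{lem-col}. By Proposition~\ref{prop-crit}, $N=0$ exactly when $|\beta_0|<\beta_*$. We fix $d_0$ small enough for Theorem~\ref{thm-L}(b) and for the arguments below, and then take $\sigma_1$ small in terms of $d_0$.
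\qed

\subsection{Proof of Theorem~\ref{main}(c)}
Let $\beta_0\notin\mathfrak C$, and let $(\xi,\mu)$ solve \eqref{LP} with $d>0$ small.

\textbf{1.} Since $0$ is not an eigenvalue, the implicit function theorem gives $\xi_\infty\in C^{2,\alpha}(I)$ with
\[
\cF(\xi_\infty,\mu)=0,\qquad\xi_\infty(1)=R_\infty-1,\qquad\|\xi_\infty\|\le Cd .
\]
The difference $\omega:=\xi-\xi_\infty$ solves \eqref{lin} with
\[
(f,h)=\cR(\xi,\mu)-\cR(\xi_\infty,\mu),\qquad\mathfrak r=R-R_\infty,\qquad g=G(\xi,\mu).
\]
These data satisfy \eqref{compat}, since $h'(0)=Pg(\frac12)=0$. They also satisfy $\|(f,h)\|_{[t]}\le Cd\|\omega\|_{[t]}$ and $\|\mathfrak r\|_{[t]}\le C\sigma e^{-\nu t}$.

Let $a_j$, $\eta$ and $z$ now denote the components \eqref{split} of $\omega$, and put
\[
\Omega(t):=\sup_{x\ge0}e^{-\nu|x-t|}\|\omega\|_{[x]}<\infty,\qquad\Xi(t):=\sigma e^{-\nu t}+d\,\Omega(t).
\]
Note that $\Xi(x)\le e^{\nu|x-t|}\Xi(t)$. Lemma~\ref{lem-lin} gives
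\begin{equation}\label{ff1}
\|\eta\|_{[x]}+\|F_j\|_{C^\alpha([x,x+1])}\le C\,\Xi(x).
\end{equation}
Integrating \eqref{modes} from $t$ to $x$, we get $|z(x)|\le|z(t)|+Ce^{\nu|x-t|}\Xi(t)$. All $\kappa_j$ are positive, so these bounds imply $\Omega(t)\le C(|z(t)|+\Xi(t))$. For small $d$, we conclude that
\begin{equation}\label{ff2}
\Omega(t)\le C\big(|z(t)|+\sigma e^{-\nu t}\big).
\end{equation}

\textbf{2.} For $t\ge L_0$ we have $\omega(t,\cdot)\in\cV$, and $H:=\mathcal H(t)+\cJ_\mu[\xi_\infty]$ is constant. By \eqref{J1}, $\cJ_\mu'[\xi_\infty]=0$. So \eqref{H}, \eqref{J2}, \eqref{ff1} and \eqref{ff2} give
\begin{align*}
H&=\hf\langle\omega_x,\omega_x\rangle-\hf Q(\omega,\omega)+O\big(d\|\omega\|_{[t]}^2\big)\\
&=\hf|z(t)|^2+O\big(d|z(t)|^2+\sigma^2e^{-2\nu t}\big).
\end{align*}
Letting $t\to\infty$ shows that $H\ge0$, and that $H=0$ if $N=0$. Moreover,
\begin{equation}\label{ff3}
\sqrt H-C\sigma e^{-\nu t}\le|z(t)|\le2\sqrt H+C\sigma e^{-\nu t}\quad\text{for }t\ge L_0 .
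\end{equation}
Apply \eqref{ff2} at $\max\{t,L_0\}$ to obtain
\begin{equation}\label{ff4}
\|\omega\|_{[t]}\le C\big(\sqrt H+\sigma e^{-\nu t}\big)\quad\text{for all }t\ge0 .
\end{equation}

Suppose that $H=0$. Then \eqref{ff4} and \eqref{state} give exponential convergence along streamlines to the columnar flow defined by $(\xi_\infty,\mu)$. Estimate \eqref{decay} follows with $g_\infty=\frac12+\xi_\infty(\frac12)$, because
\[
g_D-g_\infty=\omega(\cdot,\hf),\qquad v=u\omega_x,\qquad\partial_rp-\rho u_\theta^2/r=-\rho uv_x .
\]
In particular, $\mathfrak w=0$. This settles the case $|\beta_0|<\beta_*$.

\textbf{3.} Let $N\ge1$. For $0\le x\le1$, \eqref{modes} and \eqref{ff1} give
\[
g_D'(t+x)=\sum_{j\le N}\phi_j(\hf)\big(a_j'(t)\cos\kappa_jx-\kappa_ja_j(t)\sin\kappa_jx\big)+O(\Xi(t)).
\]
The $\kappa_j$ are distinct and positive, and $\phi_j(\frac12)\ne0$. By linear independence, the maximum modulus of the sum over $0\le x\le1$ is at least $C^{-1}|z(t)|$. The error is $O(d|z(t)|+\sigma e^{-\nu t})$ by \eqref{ff2}. So \eqref{ff3} yields
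\begin{equation}\label{ff5}
\sqrt H\le C\mathfrak w .
\end{equation}
Thus $\mathfrak w=0$ implies $H=0$, and hence \eqref{decay}.

\textbf{4.} It remains to prove \eqref{wave}. Since $\xi_\infty=-\omega(0,\cdot)$, \eqref{ff4} bounds $\|\xi_\infty\|$ and $\|\xi\|$ by $C(\sqrt H+\sigma)$. Also $\cL(\xi_\infty,\mu)=\cR(\xi_\infty,\mu)=O(\sigma+d^2)$, so (M) bounds $\mu$. Absorbing $d^2$, we get
\begin{equation}\label{ff6}
d\le C(\sqrt H+\sigma).
\end{equation}

Multiply \eqref{modes} by $\cos\kappa_jx$ and integrate over $[0,1/d]$. By \eqref{ff3},
\[
\Big|\langle g,\phi_j\rangle+\int_0^{1/d}F_j\cos(\kappa_jx)\,dx\Big|\le|z(1/d)|\le C(\sqrt H+d\sigma).
\]
Here $g=u_r^\en+O(d\sigma)$, and by \eqref{ff4},
\[
F_j=P\phi_j(1)(R-R_\infty)+O\big(d\sqrt H+d\sigma e^{-\nu x}\big).
\]
Since $1/d\ge L_0$, it follows that $|\mathcal T_j|\le C(\sqrt H+d\sigma)$. By \eqref{ff6} and \eqref{ff5}, this is at most $C(\mathfrak w+\sigma^2)$, which proves \eqref{wave}.
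\qed

\medskip
In the noncritical case, $\beta_0$ has entered the constants only through smooth coefficients, the first $N+1$ eigenpairs, and $\cA^{-1}$. On $\R\setminus\mathfrak C$, the number $N$ is locally constant and these objects vary continuously. This gives the uniformity asserted in Theorem~\ref{main}.

\subsection{Proof of Theorem~\ref{main}(d)}
Take the data \eqref{example}. We may assume that $\fd$ is small, since otherwise there is nothing to prove. Let $(\xi,\mu)$ be given by Lemma~\ref{lem-equiv}.

For these data $\cR(0,0)=0$, so $\cL(\xi,0)=-\cL(0,\mu)+O(d^2)$. The term $\cL(0,\mu)$ does not depend on $x$, and $\kappa_N=0$. By \eqref{modes}, the function $a:=\langle\xi,\phi_N\rangle$ therefore satisfies
\[
a''=\text{const}+O(d^2),\qquad a(0)=0,\qquad|a'(0)|\ge C^{-1}\sigma,\qquad|a|\le Cd .
\]
The constant cancels in the combination
\[
4a(X)-a(2X)=2Xa'(0)+O(d^2X^2).
\]
Taking $X=d^{-1/2}$, we obtain $\sigma\le Cd^{3/2}\le C(\fd+\sigma)^{3/2}$. For small $\sigma$, this gives $\fd\ge C^{-1}\sigma^{2/3}$.
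\qed

\end{document}
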